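\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\title[Stability of multi-lump water waves]{Stability of Multi-Lump Capillary-Gravity Water Waves in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

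\begin{document}

\begin{abstract}
We consider three-dimensional water waves of finite depth with strong surface tension. We prove that a sum of any number of fully localized solitary waves, with distinct velocities and widely separated paths, is conditionally orbitally stable in the energy space for all time. The waves may have any amplitude, provided that each is subcritical and energetically stable. This covers the small waves of Gui, Lai, Liu, Wei and Yang. The proof rests on a global Morawetz inequality. Its cubic error terms cannot be controlled by decay, because a small perturbation may contain further solitary waves. We control them by showing that a conserved symmetric stress tensor which is almost nonnegative outside a one-dimensional subset of space-time is almost nonnegative on average.
\end{abstract}

\maketitle

\section{Introduction}

We study the irrotational motion of an ideal fluid occupying the domain
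\[
\Omega(t)=\{(x,z)\in\R^2\times\R:\ -1<z<\eta(t,x)\}.
\]
Depth, density and gravity are equal to one, so that long linear waves have speed one. Throughout, the surface tension coefficient satisfies $\sigma>1/3$. The velocity potential $\Phi$ is harmonic in $\Omega(t)$, with $\Phi_z=0$ on the bed. Let $\xi$ be its trace on the surface, and let $G(\eta)\xi=(\Phi_z-\nabla\eta\cdot\nabla\Phi)|_{z=\eta}$ be the Dirichlet--Neumann operator, where $\nabla=\nabla_x$. With $W=\sqrt{1+|\nabla\eta|^2}$, the Euler equations become
\begin{equation}\label{ww}
\eta_t=G(\eta)\xi,\qquad
\xi_t=-\eta+\sigma\dv\frac{\nabla\eta}{W}-\frac{|\nabla\xi|^2}2+\frac{(G(\eta)\xi+\nabla\eta\cdot\nabla\xi)^2}{2W^2}.
\end{equation}
This is a Hamiltonian system for $U=(\eta,\xi)$. It conserves the energy and the momentum
\[
\cH(U)=\int_{\R^2}\Big(\frac12\xi G(\eta)\xi+\frac12\eta^2+\sigma(W-1)\Big)dx,\qquad \cP(U)=\int_{\R^2}\eta\nabla\xi\,dx .
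\]
Distances are measured in the energy norm $\|U\|=\|\eta\|_{H^1}+\|\nabla\xi\|_{H^{-1/2}}$, with $\xi$ taken modulo constants.

By a \emph{solution} we mean one for which $(\eta,\nabla\xi)$ is continuous in time with values in $H^{k+1/2}\times H^{k-1}$ for some $k>3$. The local Cauchy theory is treated in \cite{ABZ,Lannes}, and global existence for small localized data in infinite depth in \cite{DIPP}. No global theory is available near solitary waves. Their stability is therefore understood conditionally, as in Mielke's work \cite{Mielke}: it is asserted for as long as a stronger norm stays bounded. We use the sets
\[
\cA_R=\Big\{U:\ \|\eta\|_{H^3}+\|\nabla\xi\|_{H^{3/2}}\le R,\quad 1+\eta\ge\frac1{2+R}\Big\}.
\]

A \emph{lump} with velocity $c\in\R^2$ is a nonzero traveling wave $Q(x-ct)$ of finite energy. Lumps were first constructed by Groves and Sun \cite{GS}. Buffoni, Groves, Sun and Wahl\'en \cite{BGSW} obtained them by minimizing $\cH$ at fixed small momentum, and proved conditional stability of the set of minimizers. Gui, Lai, Liu, Wei and Yang \cite{GLLWY} proved conditional orbital stability of an individual wave modeled on the lump of the KP-I equation.

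These results describe one wave in isolation. The motion is expected to resolve into several lumps and radiation, so the next question is whether a state with several lumps persists. Such a state is not a constrained minimizer. The conservation laws allow the lumps to trade momentum, or to feed the radiation, over an infinite time. For two-dimensional water waves, multi-soliton solutions were constructed by Ming, Rousset and Tzvetkov \cite{MRT}. We know of no earlier stability result for several lumps of \eqref{ww}. We show that the energetic stability of each lump implies the stability of their sum.

\begin{definition}\label{def}
A \emph{stable family in $\cA_R$ with velocity $c$} is a nonempty set $\cD\subset\cA_R$ of lumps with velocity $c$, compact in the energy norm, on which $\cH$ and $c\cdot\cP$ take constant values $\cH_\cD$ and $c\cdot\cP_\cD$, and which has the following property. For each $\beta>0$ there is $\rho>0$ such that every $U\in\cA_R$ with $\dist(U,\cD)\le\rho$ either is a translate of an element of $\cD$ or satisfies
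\begin{equation}\label{S}
\cH(U)-\cH_\cD>\Delta_U-\beta|\Delta_U|,\qquad \Delta_U=c\cdot\cP(U)-c\cdot\cP_\cD .
\end{equation}
\end{definition}

This is the usual property of being a local minimizer of the energy at fixed momentum. Proposition \ref{examples} verifies it for the waves of \cite{GLLWY}, and for the minimizers of \cite{BGSW} at all but countably many small momenta. These waves may be rotated to travel in any direction. Our main result is the following.

\begin{theorem}\label{main}
Let $\cD_1,\dots,\cD_N$ be stable families in $\cA_R$ with distinct velocities $c_j$, $|c_j|<1$. Let $x_1^0,\dots,x_N^0\in\R^2$ satisfy
\begin{equation}\label{nocoll}
x_i^0+tc_i\ne x_j^0+tc_j\qquad(i\ne j,\ t\ge0).
\end{equation}
For every $\rho>0$ there is $\delta>0$ with the following property. Let $L\ge1/\delta$ and $0<T_*\le\infty$, and let $U:[0,T_*)\to\cA_R$ be a solution of \eqref{ww} such that
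\[
\Big\|U(0)-\sum_{j}Q_j(\cdot-Lx_j^0)\Big\|\le\delta\quad\text{for some }Q_j\in\cD_j .
\]
Then for every $t\in[0,T_*)$ there are $Q_j^t\in\cD_j$ and $x_j(t)\in\R^2$ with
\[
\Big\|U(t)-\sum_{j}Q_j^t(\cdot-x_j(t))\Big\|\le\rho,\qquad |x_j(t)-Lx_j^0-tc_j|\le\rho(L+t).
\]
\end{theorem}

The lumps may travel in the same or in different directions, and they may approach each other before they separate. The perturbation need not be localized or symmetric. For generic points $x^0_j$, condition \eqref{nocoll} holds for all $t\in\R$, and then so does the conclusion, by time reversal. For global solutions we also show that the momentum of each lump converges, and we obtain an integrated local energy decay estimate (Corollary \ref{decay}). The theorem does not assert global existence and does not treat collisions. Its a priori bound includes $\nabla\xi$, whereas \cite{BGSW,GLLWY} only need a bound on $\eta$.

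We follow the plan of Martel, Merle and Tsai \cite{MMT1,MMT2}, used for subsonic waves in one dimension in \cite{BGS}, and combine the energy with almost monotone localized momenta. These have the form $\int\Xi\cdot\eta\nabla\xi\,dx$. As in the propagation estimates of $N$-body scattering \cite{Graf}, $\Xi$ is a modification of $x/t$, here flattened at each lump. Morawetz inequalities for two-dimensional water waves were obtained from this momentum density by Alazard, Ifrim and Tataru \cite{AIT}. The Rellich and virial identities we use are local forms of those of Alazard and Zuily \cite{AZ}.

The main difficulty comes from the second horizontal dimension. The energy dominates the functional only if $|\Xi|<1$, so we must take $\Xi$ proportional to $x/|x|$ in the region that carries the outgoing radiation. There the quadratic terms control only angular derivatives, while the cubic terms have the nonintegrable coefficient $1/t$. The radiation need not decay, since it may contain smaller lumps. We use instead that the set where its amplitude is not tiny is essentially one-dimensional in space-time. A divergence-free tensor carried by such a set has rank one, and a symmetric matrix of rank one with positive trace is nonnegative. For measures, the rank statement is due to Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR}, following \cite{DR} and using a lemma of Allard \cite{Allard}. We need a version with a rate that is summable over dyadic times, and this is Theorem \ref{abstract}. Its proof combines their projection argument with a selection of scales, in the spirit of \cite{ASW}, and an anisotropic iteration.

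Section 2 derives the local conservation laws and their averages. Section 3 proves the lower bound for the transverse stress. Section 4 constructs the Morawetz functional and proves Theorem \ref{main}. Three auxiliary lemmas are proved in the Appendix.

\section{Local Conservation Laws and Their Averages}

Let $U$ be a solution with values in $\cA_R$. Constants may depend on $\sigma$ and $R$. Put $u=\nabla\Phi$, $w=\Phi_z$ and $u_b=u|_{z=-1}$. By elliptic regularity \cite[Chapter 2]{Lannes}, $(u,w)$ is bounded in $H^2(\Omega(t))$, so its surface trace is bounded in $H^{3/2}$. Hence $\eta_t$ and $\xi_t$ are bounded in $H^1$. So is the trace $\xi_t-w\eta_t$ of the harmonic function $\Phi_t$, which is therefore bounded in $L^2(\Omega(t))$. Also $\eta$ is bounded in $C^{1,1/2}$.

All integrals in $z$ run from $-1$ to $\eta$. We set
\begin{gather*}
h=1+\eta,\qquad a=|\eta|+|\nabla\eta|,\qquad m=\int u\,dz,\qquad \psi=\frac1h\int(z+1)w\,dz,\\
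K=\frac12\int(|u|^2+w^2)\,dz,\qquad V=\frac{\eta^2}2+\sigma(W-1),\qquad e=K+V,\qquad \cL=K-V,\\
p=\frac{\eta m-\psi\nabla\eta}h,\qquad S=\int u\otimes u\,dz+\frac\sigma W\nabla\eta\otimes\nabla\eta .
\end{gather*}
Note that $a^2\le Ce$. We have $|m|^2\le h\int|u|^2dz$ and $\psi^2\le\frac h3\int w^2dz$. Since $\sigma>1/3$, this gives
\begin{equation}\label{pe}
|p|\le h^{-1/2}\Big(K+\frac{\eta^2}2+\frac{|\nabla\eta|^2}6\Big)\le(1+Ca)e .
\end{equation}

\begin{lemma}\label{laws}
There are functions with $|n_0|+|n_1|+|B_1|\le Ce$ and $|\pi|\le Cae$, and with $B_0$, $\dv B_0$ and $j_e$ bounded in $L^1(\R^2)$, such that
\begin{gather}
\eta_t=-\dv m,\qquad m=h\nabla\xi-\nabla(h\psi),\qquad \eta\nabla\xi=p+\nabla(\eta\psi),\label{mass}\\
\xi_t=-(1-\sigma\Delta)\eta-n_0-\dv n_1,\label{bern}\\
\partial_t(\eta\nabla\xi)+\dv S=\nabla(\cL-2\pi+\dv B_0),\label{mom}\\
\partial_t(\eta\xi)+\dv\Big(\int\Phi u\,dz-B_0\Big)=2(\cL-\pi),\label{vir}\\
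\int(|u|^2-w^2)\,dz\ge|u_b|^2-Cae+\dv B_1,\label{rel}\\
e_t+\dv j_e=0 .\label{ener}
\end{gather}
\end{lemma}

\begin{proof}
For a vector field $(F,F_3)$ in $\Omega$ we have
\[
\int(\dv F+\partial_zF_3)\,dz=\dv\int F\,dz+(F_3-F\cdot\nabla\eta)|_{z=\eta}-F_3|_{z=-1}.
\]
The field $(u,w)$ gives $\eta_t=-\dv m$. The rest of \eqref{mass} follows from $h\psi=h\xi-\int\Phi\,dz$.

Write $\xi_t=-\eta+\sigma\dv(\nabla\eta/W)-\mathcal N$, where $\mathcal N$ is the surface value of $\frac12(|u|^2-w^2)+wu\cdot\nabla\eta$. Consider the field $\vartheta\,(wu,\frac12(w^2-|u|^2))$ with $\vartheta=(z+1)/h$ or $\vartheta=(z-\eta)/h$. Its divergence is $wu\cdot\nabla\vartheta+(w^2-|u|^2)/(2h)$, and $|\nabla\vartheta|\le Ca$. The first choice gives $\mathcal N=O(e)+\dv O(e)$, hence \eqref{bern}. The second gives \eqref{rel}. Multiplying \eqref{bern} by $\eta$, we obtain
\begin{equation}\label{etaxi}
\eta\xi_t=-2V-2\pi+\dv B_0,
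\end{equation}
where $B_0=\eta(\sigma\nabla\eta-n_1)$ and $2\pi=\eta n_0-\nabla\eta\cdot n_1+\sigma(W-1)^2$. This identity also bounds $\dv B_0$ in $L^1$. The field $\Phi(u,w)$ gives $\xi\eta_t=2K-\dv\int\Phi u\,dz$, and \eqref{vir} follows.

The fields $u_i(u,w)-\frac12(|u|^2+w^2)\mathbf e_i$, $i=1,2$, are divergence free. They give
\[
\big(u\eta_t+\tfrac12(|u|^2+w^2)\nabla\eta\big)\big|_{z=\eta}=\nabla K-\dv\int u\otimes u\,dz .
\]
On the surface, $\nabla\xi=u+w\nabla\eta$ and $\mathcal N=\frac12(|u|^2+w^2)-w\eta_t$. Moreover
\[
\big(\eta-\sigma\dv(\nabla\eta/W)\big)\nabla\eta=\nabla V-\sigma\dv(\nabla\eta\otimes\nabla\eta/W).
\]
Hence $\eta_t\nabla\xi-\xi_t\nabla\eta=\nabla e-\dv S$. Adding the gradient of \eqref{etaxi} gives \eqref{mom}. Finally, the field $\Phi_t(u,w)$ and Bernoulli's law give \eqref{ener}, with $j_e=-\int\Phi_tu\,dz-\sigma\eta_t\nabla\eta/W$.
\end{proof}

We now work on an interval $I=[T,T']\subset[T,2T]$, with $T$ large, and put
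\[
\Lambda=T^{2/3},\qquad \ell=T^{5/6}.
\]
The symbol $O_q(\delta)$ denotes a function bounded by $C\delta$ in $L^\infty(I;L^q(\R^2))$. A bar denotes convolution in $x$ with a nonnegative smooth mollifier supported in $|x|\le\Lambda$. Thus $\|\nabla^n\bar f\|_2\le C\Lambda^{-1-n}\|f\|_1$ and $\|\bar f\|_\infty\le C\Lambda^{-1}\|f\|_2$. Let $v=\nabla\bar\xi$. By \eqref{mass}, \eqref{bern} and $u_b=\nabla\xi-\nabla\int w\,dz$,
\begin{gather}
\bar m-v,\quad \overline{m/h}-v,\quad \bar u_b-v,\quad \bar\xi_t+\bar\eta\ =\ O_2(\Lambda^{-1}),\label{means}\\
\bar\eta_t+\dv v=O_2(\Lambda^{-2}),\qquad v_t+\nabla\bar\eta=O_2(\Lambda^{-2}).\label{wave}
\end{gather}
Let $\cL_0=\frac12(|v|^2-\bar\eta^2)$. By \eqref{means}, $\partial_t(\bar\eta\bar\xi)+\dv(\bar\xi\bar m)=2\cL_0+O_1(\Lambda^{-1})$. Subtracting this from the average of \eqref{vir}, we find
\begin{equation}\label{equi}
\bar\cL-\bar\pi-\cL_0=\partial_tA+\dv B+O_1(\Lambda^{-1}),\qquad A,B=O_1(\Lambda).
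\end{equation}
Here $2A=\overline{\eta\xi}-\bar\eta\bar\xi$ and $2B=\overline{\int\Phi u\,dz}-\bar\xi\bar m$. Their bounds follow from $|\Phi-\xi|\le C\sqrt e$ and from $\|\xi(\cdot-y)-\bar\xi\|_2\le C\Lambda$ for $|y|\le\Lambda$.

Fix $\alpha\in(0,1]$. A \emph{weight} is a function $b$ on $I\times\R^2$ with
\[
|b|\le \frac{C}{1+|x|/T},\qquad |b(t,x)-b(t',x')|\le C\Big(\frac{|t-t'|+|x-x'|}T\Big)^\alpha .
\]
We extend weights constantly in time outside $I$. Estimates involving a weight may depend on $\alpha$ and on these constants. The letter $\gamma$ denotes positive exponents depending only on $\alpha$, and $\iint$ is the integral over $I\times\R^2$.

If $F=O_1(1)$, then $\iint b(F-\bar F)=O(T^{1-\gamma})$. If in addition $F=\partial_tA+\dv B+O_1(\Lambda^{-1})$ with $A,B=O_1(\Lambda)$, then
\begin{equation}\label{rule}
\iint bF=O(T^{1-\gamma}).
\end{equation}
To see this, mollify $b$ at scale $\ell$ and integrate by parts. When $A=0$, no regularity of $b$ in time is needed.

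Kinetic and potential energy are equal on average, except for waves of length comparable to $T$. To measure these, let $P_\lambda$ be the Fourier projection onto $\lambda\le|k|<2\lambda$, for $\lambda\in2^{\mathbb Z}$. Put $\varpi(r)=\min(r,1/r)^{\alpha/8}$ and
\begin{gather*}
\mathcal W(T)=\sum_\lambda\varpi(T\lambda)\|P_\lambda(\eta,\nabla\xi)(T)\|_2^2,\\
\mathcal R(t)=\frac1{\log t}+\sum_{\lambda\le t^{-2/3}}\|P_\lambda(\eta,\nabla\xi)(0)\|_2^2 .
\end{gather*}

\begin{lemma}\label{equilemma}
For every weight, $|\iint b(\cL-\pi)|\le CT(T^{-\gamma}+\mathcal W(T))$. Moreover, for large $t$, we have $\sum_{n\ge0}\mathcal W(2^nt)\le C\mathcal R(t)$, where the sum is restricted to the lifespan.
\end{lemma}

\begin{proof}
By \eqref{equi} and \eqref{rule} we may replace $\cL-\pi$ by $\cL_0$. By \eqref{wave}, $(\bar\eta,v)$ differs by $O_2(T^{-1/3})$ from the solution of the linear wave system with the same data at time $T$. Lemma \ref{linear} gives the first claim.

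For $\lambda\le1$, equations \eqref{mass} and \eqref{bern} show that $P_\lambda(\eta,\nabla\xi)$ solves the wave system with an error $O(\lambda^2)$ in $L^2$. So its norm changes by at most $C\lambda^2T$ on $[0,T]$. We use this for $\lambda\le T^{-2/3}$, and $\varpi(T\lambda)\le T^{-\gamma}$ otherwise, to get
\[
\mathcal W(T)\le CT^{-\gamma}+2\sum_{\lambda\le T^{-2/3}}\varpi(T\lambda)\|P_\lambda(\eta,\nabla\xi)(0)\|_2^2 .
\]
The second claim follows, since $\sum_n\varpi(2^nt\lambda)\le C$.
\end{proof}

The next lemma expresses the fact that, for strong surface tension, the group velocity exceeds the phase velocity.

\begin{lemma}\label{vertical}
Let $0<a_1<1$, and let $b\ge0$ be a weight such that $b\le CT^{-\alpha/2}$ wherever $a>a_1$. Then
\[
\iint b\Big(\int w^2dz-\sigma|\nabla\eta|^2\Big)\le C_*a_1\iint be+CT^{1-\gamma},
\]
where $C_*$ depends only on $\sigma$ and $R$.
\end{lemma}

\begin{proof}
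Let $\chi$ be the mollification at scale $\ell$ of $(b-C_1T^{-\alpha/6})_+^{1/2}$, with $C_1$ large. Then $\chi^2=b+O(T^{-\gamma})$, $|\partial_{t,x}^n\chi|\le C\ell^{-n}$, and $a\le a_1$ within distance $\ell$ of the support of $\chi$. Put $E=(\int\chi^2e\,dx)^{1/2}$ and $\delta=a_1E+CT^{-1/6}$.

On the strip $\R^2\times(0,1)$, with gradient $\nabla'=\nabla_{x,y}$, let
\[
\varphi(x,y)=\Phi(x,hy-1),\qquad f=\chi(\varphi-\bar\xi),\qquad g=f|_{y=1}.
\]
Then $\nabla'f=\chi\nabla'\varphi-\chi(v,0)+O(\Lambda/\ell)$ in $L^2$. Since $\chi v=\overline{\chi m}+O_2(\Lambda/\ell)$, we have $\|\nabla'f\|_2\le C(E+\delta)$. In these coordinates the Dirichlet form has the matrix $\Id+O(a)$. We test the equation for $\varphi$ with $\chi F$ and use $\dv(\chi v)=O_2(\Lambda^{-1})$. This gives
\begin{equation}\label{weak}
\Big|\int\nabla'f\cdot\nabla'F\,dx\,dy-\int\chi\eta_tF|_{y=1}\,dx\Big|\le C\delta\|F\|_{H^1}.
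\end{equation}
Let $f_0$ be the harmonic extension of $g$ with $\partial_yf_0=0$ at $y=0$. Taking $F=f-f_0$ gives $\|\nabla'(f-f_0)\|_2\le C\delta$.

Let $\cJ=1-(1-\sigma\Delta)^{-1}$, whose symbol is $\sigma|k|^2/(1+\sigma|k|^2)$. For $r>0$ we have $\sinh(ry)\le y\sinh r=yr\int_0^1\cosh(ry')\,dy'$. Hence $\int_0^1\sinh^2(ry)\,dy\le\sigma r^2\int_0^1\cosh^2(ry)\,dy$. By Plancherel's theorem this yields $\int\nabla'f_0\cdot\nabla'\cJ f_0\ge\|\partial_yf_0\|_2^2$. Now take $F=\cJ f_0$ in \eqref{weak}. Since $\|F\|_{H^1}\le C\|\nabla'f_0\|_2$ and $\partial_yf=\chi hw$,
\begin{equation}\label{v1}
\int\chi\eta_t\,\cJ g\,dx\ge\int\chi^2\int w^2\,dz\,dx-Ca_1E^2-CT^{-1/6}.
\end{equation}

The function $\Gamma(t)=\int\chi\eta\,\cJ g\,dx$ is $O(\Lambda)$. We have $g_t=\chi\xi_t-\chi\bar\xi_t+O_2(\Lambda/\ell)$ and $\cJ(\chi\bar\xi_t)=O_2(\Lambda^{-1})$, and the commutator $[\cJ,\chi]$ is $O(1/\ell)$ on $L^2$. Therefore
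\[
\Gamma'=\int\chi\eta_t\,\cJ g\,dx+\int\chi^2(\cJ\eta)\,\xi_t\,dx+O(T^{-1/6}).
\]
The kernel of $(1-\sigma\Delta)^{-1}$ is positive, has mass one and decays exponentially. So $|\cJ\eta|+|\nabla\cJ\eta|\le2a_1+C/\ell$ on the support of $\chi$. We insert \eqref{bern} and integrate by parts, using $(1-\sigma\Delta)\cJ=-\sigma\Delta$. The second integral is then at least $-\sigma\int\chi^2|\nabla\eta|^2-Ca_1E^2-C/\ell$. Add \eqref{v1} and integrate over $I$.
\end{proof}

\section{Positivity of the Transverse Stress}

We first prove a statement about conservation laws in which water waves play no role. Let $q\in\R^2$, and let $\Sigma$ be a symmetric $2\times2$ matrix. For a fixed $C_0\ge1$, let $\cG_s$ be the closed convex cone of pairs $(q,\Sigma)$ such that
\begin{gather*}
|q|+|\Sigma|\le C_0\tr\Sigma,\qquad \Sigma_{22}+s^2\tr\Sigma\ge0,\\
q_2^2+\Sigma_{12}^2\le C_0^2\,\tr\Sigma\,(\Sigma_{22}+s^2\tr\Sigma).
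\end{gather*}
We call $Z\subset\R^3$ \emph{$M$-thin} if, whenever $1\le r\le r'$, the part of $Z$ in any ball of radius $r'$ can be covered by at most $Mr'/r$ balls of radius $r$.

\begin{theorem}\label{abstract}
There are $s_0,C>0$, depending only on $C_0$, with the following property. Let $0<s<s_0$. Suppose that $(q,\Sigma)\in C^1_c(\R_t\times\R^2_x)$ takes values in $\cG_{s_0}$ everywhere, and in $\cG_s$ outside an $s^{-25}$-thin set. Then
\[
\int_{\R^3}\Sigma_{22}\ge-Cs^2\int_{\R^3}\tr\Sigma-\exp(C\log^2s)\int_{\R^3}|\partial_tq+\dv\Sigma| .
\]
\end{theorem}

The thin set may carry all of the mass. The point is that the defect $s_0^2$ allowed there does not appear in the conclusion. We shall remove it by repeated averaging, along the convex cones
\[
\cK_\ep=\big\{|q_1|\le C_0\tr\Sigma,\quad 2\kappa\ep\,|(q_2,\Sigma_{12})|\le\Sigma_{22}+\ep^2\tr\Sigma\big\},\qquad\kappa=\frac1{4(1+C_0)} .
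\]
To pass from $\cK_\ep$ to $\cK_{\ep/2}$ we use the coordinates $y=(t,x_1,x_2/\ep)$ and the unknowns
\[
Y=(P,J,F,H,\Pi)=(q_1,\ q_2/\ep,\ \Sigma_{11},\ \Sigma_{12}/\ep,\ \Sigma_{22}/\ep^2).
\]
Distances to $\cK_\ep$ are measured in these unknowns. Put $Y'=(P,F,H)$ and $Y''=(J,H,\Pi)$. The two components of $\partial_tq+\dv\Sigma$ are $\dv_yY'$ and $\ep\dv_yY''$, and we write $|\dv Y|=|\dv_yY'|+|\dv_yY''|$. With $\Theta=\tr\Sigma=F+\ep^2\Pi$, the second condition in $\cK_\ep$ reads $2\kappa|(J,H)|\le\Pi+\Theta$. The second condition in $\cK_{\ep/2}$ reads
\[
D(Y):=\Pi+\Theta/4-\kappa|(J,H)|\ge0 .
\]
The function $D$ is concave, Lipschitz and positively homogeneous.

\begin{lemma}\label{algebra}
There is $d\in(0,1)$ such that, for $\ep\le d$, we have $D(Y)\ge d|Y|$ in each of the following cases:
\begin{enumerate}
\item[(i)] $Y\in\cG_{\ep/4}$;
\item[(ii)] $\dist(Y,\cK_\ep)\le d|Y|$ and $|Y'\times Y''|\le d|Y|^2$.
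\end{enumerate}
Moreover $|Y|\le C(\Pi+2\Theta)+C'\dist(Y,\cK_\ep)$ for all $Y$.
\end{lemma}

\begin{proof}
In case (i) put $\Pi_1=\Pi+\Theta/16\ge0$. Then $\kappa|(J,H)|\le\frac14\sqrt{\Theta\Pi_1}\le\Pi_1/4+\Theta/16$. So $D\ge\frac34\Pi_1+\frac18\Theta$, and this controls $|Y|$.

For (ii), by compactness it suffices to prove $D(Y)>0$ when $\ep=0$, $|Y|=1$, $Y'\times Y''=0$, $|P|\le C_0F$ and $2\kappa|(J,H)|\le\Pi+F$. If $F=0$, then $\Pi>0$ and $D\ge\Pi/2$. If $F>0$, then $\Pi=H^2/F$ and $J=PH/F$. Hence $\kappa|(J,H)|\le\frac14\sqrt{F\Pi}$ and $D\ge\frac34(\Pi+F/4)>0$.

The last inequality holds on $\cK_\ep$, where $\Theta\ge0$ and $\Pi+\Theta\ge0$. It extends to all $Y$ by Lipschitz continuity.
\end{proof}

\begin{lemma}\label{step}
There are $n\in\mathbb N$ and $C$, depending only on $C_0$, with the following property. Let $\ep\le d$, $M\ge C$ and $r_0>0$. Let $Y\in C_c^1(\R^3)$ take values in $\cG_{\ep/4}$ outside a set $Z$ such that $Z/r_0$ is $M$-thin. Put $r_*=M^{2n+1}r_0$ and $\omega(y)=\exp(-|y-y_0|/r_*)$, with any $y_0$. Then
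\[
D\Big(\int\omega Y\Big)\ge-C\int\omega\big(\dist(Y,\cK_\ep)+r_*|\dv Y|\big).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak e$ be the integral on the right and let $\mathfrak m=\int\omega|Y|$. Put $r_i=M^{2i}r_0$, and let $k_i$ be the normalized indicator function of the ball of radius $r_i$. Define $Y_0=Y$ and $Y_i=k_i*Y_{i-1}$ for $1\le i\le n$. Over a distance $r_i$, the function $\omega$ changes by a factor $1+O(r_i/r_*)$. By convexity, replacing $Y$ by $Y_i$ at most doubles $\mathfrak m$ and $\mathfrak e$. It changes $\int\omega Y$ by $O(\mathfrak m/M)$.

\smallskip\noindent\textbf{Step 1: A scale at which the direction is nearly constant.}
The functions $k_{i+1}*|Y_i|-|Y_{i+1}|$ are nonnegative. By telescoping, their integrals against $\omega$ have sum at most $2\mathfrak m$. Fix $i<n$ for which this integral is at most $2\mathfrak m/n$, and put $r=r_{i+1}$. For each $y$ choose a unit vector $\mathbf a=\mathbf a(y)$ with $Y_{i+1}(y)=|Y_{i+1}(y)|\mathbf a$, and let $E_y=Y_i-|Y_i|\mathbf a$. We have $|E_y|^2=2|Y_i|(|Y_i|-\mathbf a\cdot Y_i)$. The Cauchy--Schwarz inequality gives
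\begin{equation}\label{flat}
\int\omega(y)\,r^{-3}\Big(\int_{B(y,r)}|E_y|\Big)dy\le Cn^{-1/2}\mathfrak m .
\end{equation}

\noindent\textbf{Step 2: The bad set has little mass.}
Let $\mathcal B=\{D(Y_i)<d|Y_i|\}$. We claim that, for any $\theta>0$ and for $M$ large in terms of $\theta$,
\begin{equation}\label{bad}
\int_{\mathcal B\cap B(y,r/2)}|Y_i|\le\int_{B(y,r)}\Big(C\theta|Y_i|+C_\theta\big(|E_y|+\dist(Y_i,\cK_\ep)+r|\dv Y_i|\big)\Big).
\end{equation}
If $|\mathbf a'\times\mathbf a''|\le d/2$, Lemma \ref{algebra}(ii) gives $|Y_i|\le C(|E_y|+\dist(Y_i,\cK_\ep))$ on $\mathcal B$, and \eqref{bad} follows.

Otherwise $\mathbf a'$ and $\mathbf a''$ form a uniformly nondegenerate basis of a plane. We have $\mathbf a'\cdot\nabla|Y_i|=\dv Y_i'-\dv E_y'$, and the same holds with double primes. Let $\zeta\ge0$ be a standard cutoff supported in $B(y,r)$ and equal to one on $B(y,r/2)$. Let $\nu\ge0$ be the function on the plane obtained by integrating $\zeta|Y_i|$ along the normal lines. It is supported in a disc of radius $r$, and $\nabla\nu=\dv E+f$, where
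\[
\|E\|_1\le C\int_{B(y,r)}|E_y|,\qquad r\|f\|_1\le C\int_{B(y,r)}\big(|Y_i|+r|\dv Y_i|\big).
\]
By Lemma \ref{algebra}(i) and the convexity of $\cG_{\ep/4}$, the set $\mathcal B$ lies within distance $2r_i$ of $Z$. So the projection of $\mathcal B\cap B(y,r)$ onto the plane has area at most $CM(r/r_i)r_i^2=Cr^2/M$. Lemma \ref{allard} now gives \eqref{bad}.

\smallskip\noindent\textbf{Step 3: Conclusion.}
We integrate \eqref{bad} against $r^{-3}\omega(y)$ and use \eqref{flat}:
\[
\int_{\mathcal B}\omega|Y_i|\le(C\theta+C_\theta n^{-1/2})\mathfrak m+C_\theta\mathfrak e .
\]
Since $\Pi+2\Theta$ is linear in $Y$, the last part of Lemma \ref{algebra} gives $\int\omega|Y_i|\ge c\,\mathfrak m-C\mathfrak e$ for large $M$. By concavity,
\begin{align*}
D\Big(\int\omega Y\Big)&\ge\int\omega D(Y_i)-\frac{C\mathfrak m}M\ge d\int\omega|Y_i|-C\int_{\mathcal B}\omega|Y_i|-\frac{C\mathfrak m}M\\
&\ge\big(cd-C\theta-C_\theta n^{-1/2}-C/M\big)\mathfrak m-C_\theta\mathfrak e .
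\end{align*}
Choose $\theta$ small, then $n$ large, then $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Take $s_0=d/4$. We may assume that $s$ is as small as we like, since $\Sigma_{22}\ge-s_0^2\tr\Sigma$. Put $M=s^{-27}$, $\ep_k=2^{1-k}s_0$ and $f=\partial_tq+\dv\Sigma$. We construct probability measures $\mu_k$, supported in balls of radius $\varrho_k$ about the origin, and estimate
\[
\delta_k=\int\dist\big((q,\Sigma)*\mu_k,\ \cK_{\ep_k}\big)\,dt\,dx .
\]
Let $\mu_0$ be the Dirac mass. Then $\delta_0=0$, because $\cG_{s_0}\subset\cK_{2s_0}$ by Lemma \ref{algebra}(i).

Suppose that $\ep_k\ge4s$. The field $(q,\Sigma)*\mu_k$ takes values in $\cG_s\subset\cG_{\ep_k/4}$ outside the $\varrho_k$-neighborhood of the thin set. Stretching $x_2$ by $1/\ep_k$ costs a factor $C/\ep_k$ in the covering numbers. So Lemma \ref{step} applies with this $M$ and $r_0=(1+\varrho_k)/\ep_k$. Let $\mu_{k+1}$ be the convolution of $\mu_k$ with $\exp(-|y|/r_*)$, truncated to $|y|\le Mr_*$ and normalized. The truncation changes the normalized kernel by $O(\exp(-M/2))$ in $L^1$.

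The condition $|q_1|\le C_0\tr\Sigma$ is preserved by averaging. When it holds, the distance to $\cK_{\ep_{k+1}}$ is at most $C\max(-D,0)$, as one sees by increasing $\Pi$. Integrating Lemma \ref{step} in $y_0$, we obtain
\[
\delta_{k+1}\le C\delta_k+\frac{Cr_*}s\int|f|+\frac{C\exp(-M/2)}{s^2}\int\tr\Sigma,\qquad 1+\varrho_{k+1}\le s^{-C}(1+\varrho_k).
\]
We stop at the first $k$ with $\ep_k<4s$, so that $k\le C|\log s|$. Then
\[
\delta_k\le\exp(C\log^2s)\int|f|+C\int\tr\Sigma .
\]
Averaging preserves integrals, so $\int(\Sigma_{22}+\ep_k^2\tr\Sigma)\ge-C\ep_k^2\delta_k$. This proves the theorem.
\end{proof}

We return to the solution on the interval $I$, and put $\tau=x^\perp/|x|$.

\begin{prop}\label{transverse}
There is $a_1>0$, depending only on $\sigma$ and $R$, with the following property. Let $b\ge0$ be a $C^1$ weight with $\alpha=1$, supported in $|x|\ge T/C$. If $a\le a_1$ within distance $3\ell$ of the support of $b$, then
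\[
\iint b\,(\tau\cdot S\tau+\pi)\ge-\frac{CT}{\log^2T}.
\]
\end{prop}

\begin{proof}
We may assume $|I|\ge3T^{11/12}$, since the integrand is $O_1(1)$.

\smallskip\noindent\textbf{Step 1: Removing the long waves.}
Let $\langle\cdot\rangle$ denote the average that defines the bar, with $\bar\eta$ and $v$ frozen at the center $x$. Define
\begin{gather*}
q_0=\Big\langle(\eta-\bar\eta)\Big(\frac mh-v\Big)-\frac{\psi\nabla\eta}h\Big\rangle,\\
\Sigma_0=\Big\langle\int(u-v)\otimes(u-v)\,dz+\frac\sigma W\nabla\eta\otimes\nabla\eta\Big\rangle,\qquad
e_0=\tr\Sigma_0+\Big\langle(\eta-\bar\eta)^2+\int w^2dz\Big\rangle .
\end{gather*}
Then $\Sigma_0\ge0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
(q_0\cdot\mathbf n)^2\le Ce_0\,\mathbf n\cdot\Sigma_0\mathbf n\qquad(\mathbf n\in\R^2).
\end{equation}
By \eqref{mass} and \eqref{means},
\begin{equation}\label{fluct}
q_0=\overline{\eta\nabla\xi}-\bar\eta v+O_1(\Lambda^{-1}),\qquad \Sigma_0=\bar S-v\otimes v+O_1(\Lambda^{-1}).
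\end{equation}
Let $a_\Lambda$ be the supremum of $a(t,\cdot)$ on $B(x,\Lambda)$. We have
\[
\overline{ae}\le Ca_\Lambda e_0+C\bar a\,(\bar\eta^2+|v|^2)=Ca_\Lambda e_0+O_1(\Lambda^{-1}).
\]
In particular $\bar\pi=\pi_0+O_1(\Lambda^{-1})$, with $|\pi_0|\le Ca_\Lambda e_0$. By \eqref{wave},
$\partial_t(\bar\eta v)+\dv(v\otimes v)=\nabla\cL_0+O_1(\Lambda^{-2})$.
We subtract this from the average of \eqref{mom} and use \eqref{equi}:
\begin{equation}\label{flaw}
\partial_tq_0+\dv(\Sigma_0+\pi_0\Id)=\nabla(\partial_tA+\dv B)+\partial_{t,x}O_1(\Lambda^{-1})+O_1(\Lambda^{-2}).
\end{equation}
Next, \eqref{rel}, Jensen's inequality and \eqref{means} give $\langle\int w^2dz\rangle\le\tr\Sigma_0+C\overline{ae}+O_1(\Lambda^{-1})$. Also
\[
2(\bar\cL-\cL_0)\le\tr\Sigma_0+\Big\langle\int w^2dz-(\eta-\bar\eta)^2\Big\rangle+O_1(\Lambda^{-1}).
\]
Together with \eqref{equi}, these two inequalities yield
\begin{equation}\label{trace}
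e_0\le4\tr\Sigma_0+Ca_\Lambda e_0-2(\partial_tA+\dv B)+O_1(\Lambda^{-1}).
\end{equation}

\noindent\textbf{Step 2: The cone condition.}
Let $\sharp$ denote two successive convolutions in $(t,x)$ with a nonnegative mollifier of radius $\ell/2$. We work on the support of $b$, at distance at least $2\ell$ from the ends of $I$. After the first convolution, the last two terms of \eqref{trace} are $O_1(T^{-1/6})$. We bound them by their absolute value and convolve again. For small $a_1$ this gives
\[
e_0^\sharp\le8\tr\Sigma_0^\sharp+\varrho,\qquad \varrho\ge0,\qquad \varrho,\ \ell\,\partial_{t,x}\varrho=O_1(T^{-1/6}).
\]
Put $q=q_0^\sharp$, $\Sigma_1=\Sigma_0^\sharp+\varrho\,\Id\ge0$ and $\Sigma=\Sigma_1+\pi_0^\sharp\,\Id$. By \eqref{flaw},
\[
\partial_tq+\dv\Sigma=O_1(T^{-1}).
\]
Let $a^*$ be the supremum of $a$ on the space-time ball of radius $2\ell$. Then $|\pi_0^\sharp|\le Ca^*\tr\Sigma_1$, and $(q\cdot\mathbf n)^2\le C\tr\Sigma_1\,\mathbf n\cdot\Sigma_1\mathbf n$ by \eqref{cs}. So, in every orthonormal frame, $(q,\Sigma)\in\cG_r$ with $r^2=C_1a^*$. Here $C_0$ and $C_1$ depend only on $\sigma$ and $R$. We require $C_1a_1\le s_0^2$.

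\smallskip\noindent\textbf{Step 3: The set of large amplitude is thin.}
Let $s=1/\log T$ and $Z_0=\{(t,x)\in I\times\R^2:\ C_1a\ge s^2\}$. If $(t,x)\in Z_0$, the $C^{1,1/2}$ bound on $\eta$ gives $\int_{B(x,1)}e(t)\ge m_0:=cs^{12}$. Let $1\le r\le|I|$. Testing \eqref{ener} with a cutoff at scale $r$, we see that $\int_{B(x,2r)}e(t')\ge m_0/2$ for $t'\in I$ with $|t'-t|\le cm_0r$. Hence the space-time ball of radius $3r$ about $(t,x)$ has mass at least $cm_0^2r$ for the measure $e\,dx\,dt$. A ball of radius $r'$ has mass at most $Cr'$.

So a $6r$-separated subset of $Z_0$ in a ball of radius $r'\ge r$ has at most $Cs^{-24}r'/r$ points. For $r=|I|$, the same count covers all of $Z_0$ by $Cs^{-24}$ balls, which deals with larger $r$. Thus, in units of $\ell$, the $2\ell$-neighborhood of $Z_0$ is $s^{-25}$-thin. Outside this neighborhood $(q,\Sigma)\in\cG_s$.

\smallskip\noindent\textbf{Step 4: Localization.}
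Multiply $b$ by a cutoff in time that vanishes within $2\ell$ of the ends of $I$ and equals one at distance $T^{11/12}$ from them. Split the result into $O(s^{-2})$ pieces $b_i\ge0$, supported in sectors of aperture $s^2$, with $|\partial_{t,x}b_i|\le CT^{-11/12}$. In each sector choose a frame whose second vector is within $Cs^2$ of $\tau$.

We apply Theorem \ref{abstract} to $b_i\,(q,\Sigma)$, in units of $\ell$. To obtain compact support we insert a cutoff at a radius which then tends to infinity. The source term of $b_i\,(q,\Sigma)$ is $O_1(T^{-11/12})$, and $\tr\Sigma=O_1(1)$. Therefore
\[
\sum_i\iint b_i\,\tau\cdot\Sigma\tau\ge-Cs^2T-Cs^{-2}\exp(C\log^2s)\,\ell\,T^{1/12}\ge-\frac{CT}{\log^2T}.
\]
By \eqref{fluct}, $\Sigma=(\bar S+\bar\pi\,\Id-v\otimes v)^\sharp+O_1(T^{-1/6})$, and $v\otimes v\ge0$. Removing the convolutions and the cutoff in time costs $O(T^{11/12})$.
\end{proof}

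\section{Orbital Stability via a Morawetz Functional}

Let $c_1,\dots,c_N$ be distinct, with $N=0$ allowed. Fix $\theta\in(0,1)$ with $|c_j|<\theta$, and put $\theta_1=(1+\theta)/2$. Choose $r_0$ so that the discs $B(c_j,4r_0)$ are disjoint and lie in $B(0,\theta)$. We use three smooth functions.
\begin{itemize}
\item $f$ is concave, $f(r)=r$ for $r\le\theta$, and $f$ is constant for $r\ge\theta_1$.
\item $\phi:(0,\infty)\to(0,1]$ is a multiple of $r^\alpha$ near $0$, equals one for $r\ge r_0$, and satisfies $0\le r\phi'\le\alpha\phi$.
\item $\zeta:\R^2\to[0,1]$ equals one on $B(0,r_0)$ and is supported in $B(0,2r_0)$.
\end{itemize}
Given curves $X_j(t)$ and vectors $c_j^*$, put $y=x/t$, $y_j=(x-X_j(t))/t$ and
\[
\Xi=f(|y|)\frac y{|y|}+\sum_j\Big[(\phi(|y_j|)-1)\,y_j+\zeta(y_j)\Big(c_j^*-\frac{X_j}t\Big)\Big],\qquad \cM(t)=\int\Xi\cdot p\,dx .
\]
Near $X_j$ we have $\Xi=c_j^*+\phi(|y_j|)y_j$. We also put
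\[
g_0=f'(|y|)\prod_j\phi(|y_j|),\qquad g_1=\frac{f(|y|)}{|y|}-f'(|y|)\ge0 .
\]

\begin{prop}\label{mono}
There are $\alpha,\beta,a_1,C>0$ with the following property. Let $U:[0,t_1]\to\cA_R$ be a solution, let $C\le t_0\le t_1$, and let $|c_j^*-c_j|\le\beta$. Suppose that on $[t_0,t_1]$ the curves are $C^1$, with
\[
|X_j/t-c_j|+|X_j'-c_j|\le\beta,
\]
and that $a\le a_1$ outside the discs $B(X_j(t),\sqrt t)$. Then $|\Xi|\le\theta_1$ and
\[
\cM(t_1)-\cM(t_0)\ge\frac{1-\theta_1}2\int_{t_0}^{t_1}\!\!\int g_0\,e\,dx\,\frac{dt}t-C\mathcal R(t_0).
\]
\end{prop}

\begin{proof}
For small $\beta$ the bound $|\Xi|\le\theta_1$ is clear. We claim that
\begin{equation}\label{deform}
|t\nabla\Xi-g_0\Id-g_1\,\tau\otimes\tau|\le C(\alpha+\beta)g_0,\qquad |t\,\Xi_t|\le(\theta_1+C(\alpha+\beta))g_0,
\end{equation}
with $C$ independent of $\alpha$ and $\beta$. Where all $|y_j|\ge2r_0$, the first expression vanishes and $t\Xi_t=-f'y$. Where $r_0\le|y_j|\le2r_0$, we have $g_0=1$, $t\nabla\Xi=\Id+O(\beta)$ and $t\Xi_t=-y+O(\beta)$. Where $|y_j|\le r_0$, we have $t\nabla\Xi=\phi\,\Id+\phi'\,y_j\otimes y_j/|y_j|$ and $\Xi_t=-\nabla\Xi\,(X_j'+y_j)$, with $|X_j'+y_j|\le\theta$. This proves \eqref{deform}.

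Divide $[t_0,t_1]$ into intervals $I$ with left ends $T=2^nt_0$. On each of them $T\nabla\Xi$, $Tg_0/t$ and $Tg_1/t$ are weights, and $T\Xi_t$ satisfies the conditions on a weight in the variable $x$. By \eqref{mom},
\[
\frac d{dt}\int\Xi\cdot\eta\nabla\xi\,dx=\int\Big(\Xi_t\cdot\eta\nabla\xi+\nabla\Xi:S-(\cL-2\pi+\dv B_0)\dv\Xi\Big)dx .
\]
By \eqref{mass}, the integral on the left is $\cM+O(1/t)$. We integrate over $I$. By \eqref{rule} we may replace $\eta\nabla\xi$ by $p$ and drop $\dv B_0$, at a cost $O(T^{-\gamma})$. Now
\[
\tr S=e+\cL+\sigma|\nabla\eta|^2-\int w^2dz+O(ae).
\]
By \eqref{pe} and \eqref{deform}, the remaining integrand is at least $1/t$ times
\begin{multline*}
g_0\big(1-\theta_1-C(\alpha+\beta+a)\big)e+g_0\Big(\sigma|\nabla\eta|^2-\int w^2dz\Big)\\
+g_1(\tau\cdot S\tau+\pi)+(g_0-t\dv\Xi)(\cL-\pi).
\end{multline*}
Where $a>a_1$ we have $g_0\le CT^{-\alpha/2}$. The support of $g_1$ is at distance at least $r_0t$ from the points $X_j(t)$. So Lemma \ref{vertical}, Proposition \ref{transverse} and Lemma \ref{equilemma} apply to the last three terms, in that order. Choose $\alpha,\beta,a_1$ so small that $C(\alpha+\beta+a_1)+C_*a_1\le(1-\theta_1)/2$. The error on $I$ is then at most $C(\log^{-2}T+\mathcal W(T))$. By Lemma \ref{equilemma}, the sum of these errors is at most $C\mathcal R(t_0)$.
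\end{proof}

We decrease $a_1$ so that, by \eqref{pe}, $\theta_1|p|\le\theta_2e$ wherever $a\le a_1$, for some $\theta_2<1$.

We turn to the setting of Theorem \ref{main}. Write $\cH_j$ and $c_j\cdot\cP_j$ for the constants attached to $\cD_j$, and put $\hat x_j(t)=Lx_j^0+tc_j$. The velocities are distinct and \eqref{nocoll} holds, so there is $d_0>0$ with $|\hat x_i-\hat x_j|\ge8d_0(L+t)$ for $i\ne j$ and $t\ge0$. We call $U(t)$ \emph{$\rho$-close} if
\begin{equation}\label{close}
\Big\|U(t)-\sum_jQ_j(\cdot-x_j)\Big\|\le\rho\quad\text{for some }Q_j\in\cD_j,\quad|x_j-\hat x_j(t)|\le d_0(L+t).
\end{equation}

\begin{lemma}\label{track}
For every $\ep>0$ there are $A,\rho_0,L_0>0$ with the following property. If $L\ge L_0$ and $U$ is $\rho_0$-close on $[0,t_1]$, then there are $C^1$ curves $X_j$ such that $|X_j'-c_j|\le\ep$, $|X_j-x_j|\le A$ for every choice in \eqref{close}, and $a\le\ep$ outside the discs $B(X_j,2A)$.
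\end{lemma}

\begin{proof}
The elevations $\eta_j$ of the elements of $\cD_j$ form a compact subset of $H^1\setminus\{0\}$ that is bounded in $H^3$. By interpolation, they and their gradients tend to zero uniformly at infinity, and the elevation of the remainder in \eqref{close} is small in $W^{1,\infty}$. So the bound on $a$ will follow from $|X_j-x_j|\le A$.

Let $\Upsilon\in C_c^\infty(\R^2;\R^2)$ be the identity on the unit disc, and put
\[
\Gamma(t,X)=A\int\Upsilon\Big(\frac{x-X}A\Big)\eta^2\,dx .
\]
Take $A$ large, and then $\rho_0$ small and $L_0$ large. Then $\Gamma(t,x_j)/A$ is as small as we like, and $-\nabla_X\Gamma$ is as close as we like to $\|\eta_j\|_2^2\,\Id$ on $B(x_j,A/2)$. So $\Gamma(t,\cdot)$ has exactly one zero $X_j$ in this disc, and $|X_j-x_j|\le A/8$.

The disc $B(x_j,A/16)$ carries almost all of the integral of $\eta^2$ over $B(\hat x_j,2d_0(L+t))$. Hence two choices of $x_j$, at the same or at nearby times, differ by at most $A/8$. Thus $X_j$ is well defined, and it is $C^1$ by the implicit function theorem. Differentiation gives
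\[
-\nabla_X\Gamma\,(X_j'-c_j)=2A\int\Upsilon\Big(\frac{x-X_j}A\Big)\,\eta\,\dv(c_j\eta-m)\,dx .
\]
The right side vanishes for a lump with velocity $c_j$. For fixed $A$ it therefore tends to zero uniformly as $\rho_0\to0$ and $L\to\infty$, by the compactness of $\cD_j$ and Lemma \ref{compact}(i).
\end{proof}

From now on $\ep\le a_1$, and $\rho_0$ is so small that \eqref{S} holds within distance $\rho_0$ of each $\cD_j$, for the number $\beta$ of Proposition \ref{mono}.

\begin{lemma}\label{static}
Let $U_n\in\cA_R$ be states satisfying \eqref{close} with radius $\rho_0$, centers $x_{j,n}$ and $L_n\to\infty$. Suppose that $\cH(U_n)\to\sum\cH_j$, and let $\kappa\ge0$. Assume that for each choice of signs in $c_j^*=(1\pm\beta)c_j$ there are vector fields with $|\Xi_n|\le\theta_1$, with $\Xi_n(x_{j,n}+\cdot)\to c_j^*$ locally uniformly, and with
\[
\liminf_{n\to\infty}\int\Xi_n\cdot p_n\,dx\ge\sum_jc_j^*\cdot\cP_j-\kappa .
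\]
Then, for any $A_n\to\infty$, the upper limit of the energy of $U_n$ outside the discs $B(x_{j,n},A_n)$ is at most $\kappa/(1-\theta_2)$. If $\kappa=0$, then along a subsequence
\begin{equation}\label{conv}
\Big\|U_n-\sum_jQ_j(\cdot-x_{j,n}-x_j')\Big\|\to0\quad\text{for some }Q_j\in\cD_j,\ x_j'\in\R^2 .
\end{equation}
\end{lemma}

\begin{proof}
From any subsequence, extract one along which $U_n(\cdot+x_{j,n})\rightharpoonup U^j$. Then $U^j\in\cA_R$ and $\dist(U^j,\cD_j)\le\rho_0$. By Lemma \ref{compact}(i), the energy that escapes from all the centers is
\[
E=\sum_j(\cH_j-\cH(U^j))\ge0 .
\]
Put $\Delta_j=c_j\cdot(\cP(U^j)-\cP_j)$, and choose the signs so that $c_j^*\cdot(\cP(U^j)-\cP_j)=\Delta_j-\beta|\Delta_j|$. Away from the centers, $|\Xi_n\cdot p_n|\le\theta_2e_n$. Since $\int p\,dx=\cP$, the hypothesis gives $\sum(\Delta_j-\beta|\Delta_j|)+\theta_2E\ge-\kappa$. Hence
\[
\sum_j\big(\cH(U^j)-\cH_j-\Delta_j+\beta|\Delta_j|\big)+(1-\theta_2)E\le\kappa .
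\]
Each term is nonnegative by \eqref{S}, which proves the first claim. If $\kappa=0$, then $E=0$ and each $U^j$ is a translate of an element of $\cD_j$. Lemma \ref{compact}(ii) gives \eqref{conv}.
\end{proof}

Conversely, by Lemma \ref{compact}, \eqref{conv} implies
\begin{equation}\label{start}
\cH(U_n)\to\sum_j\cH_j,\qquad\int\Xi_n\cdot p_n\,dx\to\sum_jc_j^*\cdot\cP_j
\end{equation}
for all bounded fields $\Xi_n$ with these local limits.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{track} with $\ep=\min(a_1,\beta/4,\rho/2,d_0/2)$, and put $\rho_1=\min(\rho,\rho_0/2)$. As long as the solution is $\rho_0$-close,
\begin{equation}\label{pos}
|x_j(t)-\hat x_j(t)|\le2A+\ep t .
\end{equation}
So it suffices to show that the solution stays $\rho_1$-close when $\delta$ is small.

Suppose not. Then there are solutions $U_n$, with $\delta_n\to0$ and $L_n\to\infty$, which cease to be $\rho_1$-close. Let $t_n$ be the infimum of the times at which this happens. By continuity and \eqref{pos}, $U_n$ is $\rho_0$-close on $[0,t_n]$. We shall prove \eqref{conv} for $U_n(t_n)$ along a subsequence. With \eqref{pos}, this makes $U_n$ $\rho_1$-close in a neighborhood of $t_n$, which is a contradiction.

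Along a subsequence, \eqref{conv} and \eqref{start} hold at $t=0$. Fix $\tau_0\ge1$ with $\tau_0\ge4\max|x_j^0|/\beta$. We may assume that either $t_n\le\tau_0L_n$ for all $n$, or $t_n>\tau_0L_n$ for all $n$. Put $s_n=\min(t_n,\tau_0L_n)$.

\smallskip\noindent\textbf{Step 1: Times of order $L_n$.}
On $[0,s_n]$ we use the fields
\[
\Xi_n=\sum_jc_j^*\,\zeta\Big(\frac{r_0(x-X_j(t))}{d_0L_n}\Big).
\]
The terms have disjoint supports. Let $E_n(t)$ be the energy outside the discs $B(X_j(t),d_0L_n)$. The derivatives of $\Xi_n$ vanish on these discs and are $O(1/L_n)$. We use \eqref{mom} and \eqref{mass}, and integrate the terms $\nabla(\eta\psi)$ and $\dv B_0$ by parts. This gives
\[
\Big|\Big[\int\Xi_n\cdot p_n\,dx\Big]_0^t\Big|\le\frac C{L_n}\int_0^tE_n\,dt'+\frac C{L_n}\qquad(t\le s_n).
\]
For a large constant $k$, let $F_n$ be the maximum of $\exp(-kt/L_n)E_n(t)$ on $[0,s_n]$, attained at $t_n'$. We may assume that $F_n\to F$ and $t_n'/L_n\to\tau'$. Lemma \ref{static} applies at the times $t_n'$, with $\kappa=CF\exp(k\tau')/k$. It gives $F\le CF/(k(1-\theta_2))$, so $F=0$ if $k$ is large. Then Lemma \ref{static} applies at the times $s_n$ with $\kappa=0$, and gives \eqref{conv} there. If $s_n=t_n$, we are done.

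\smallskip\noindent\textbf{Step 2: All later times.}
Otherwise $s_n=\tau_0L_n$. For large $n$, the hypotheses of Proposition \ref{mono} hold on $[s_n,t_n]$. Take the fields $\Xi$ of that proposition, with $c_j^*=(1\pm\beta)c_j$. By Step 1 and \eqref{start}, $\cM_n(s_n)\to\sum c_j^*\cdot\cP_j$. Also $\mathcal R_n(s_n)\to0$, because $\delta_n\to0$ and the sets $\cD_j$ are compact. Hence
\[
\liminf_{n\to\infty}\cM_n(t_n)\ge\sum_jc_j^*\cdot\cP_j .
\]
Lemma \ref{static} with $\kappa=0$ gives \eqref{conv} at the times $t_n$.
\end{proof}

The Morawetz functional also gives information as $t\to\infty$.

\begin{corollary}\label{decay}
(i) For every $\theta<1$ and $R>0$ there are $a_1,C>0$ such that each solution $U:[0,\infty)\to\cA_R$ with $|\eta|+|\nabla\eta|\le a_1$ satisfies
\[
\int_1^\infty\int_{|x|\le\theta t}e\,dx\,\frac{dt}t\le C .
\]
(ii) In Theorem \ref{main}, with $\delta$ small and $T_*=\infty$, we have $\int^\infty\!\int g_0e\,dx\,dt/t<\infty$. The momentum $\int\zeta(y_j)\,p\,dx$ of each lump converges as $t\to\infty$.
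\end{corollary}

\begin{proof}
Since $\cM$ is bounded, Proposition \ref{mono} gives both integral bounds, with $N=0$ for (i). Since $\mathcal R(t)\to0$, it also shows that $\cM(t)$ converges for all $c_j^*$ with $|c_j^*-c_j|\le\beta$. Subtract the functionals for two values of one vector $c_j^*$.
\end{proof}

We finish by verifying Definition \ref{def} for the known stable waves. The two parts below are independent, and the preceding proofs use neither.

\begin{prop}\label{examples}
(i) For every $R$, each wave of \cite{GLLWY} with speed close enough to one forms a stable family in $\cA_R$.

(ii) There is $R>0$ such that, for all small $\mu>0$ outside a countable set, the minimizers of \cite{BGSW} that have momentum $\mu$ and lie in $\cA_R$ are the translates of a stable family with speed less than one.
\end{prop}

In both cases the $H^3\times H^{3/2}$ norm of $(\eta,\nabla\xi)$ can be taken arbitrarily small. So sums of any given number of these waves fit into $\cA_R$.

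\begin{proof}
Write $\cP^1$ for the first component of $\cP$.

(i) We use the following facts from \cite[Propositions 3.2 and 4.3, and the proof of Theorem 4.1]{GLLWY}. The waves $Q_c$ form a $C^1$ curve in the speed $c<1$, along which $\cP^1$ has nonzero derivative. If $c'$ is near $c$, and $U\in\cA_R$ is near $Q_c$ with $\cP^1(U)=\cP^1(Q_{c'})$, then $\cH(U)-\cH(Q_{c'})$ is at least a positive multiple of the squared distance from $U$ to the translates of $Q_{c'}$.

Given $U$ near $Q_c$, choose such a $c'$. Since $d\cH=c\,d\cP^1$ at $Q_c$, we have $\cH(Q_{c'})-\cH(Q_c)=(1+o(1))\Delta_U$. This gives \eqref{S}.

(ii) We use the following results of \cite{BGSW}. There is $M>0$ such that, for small $\mu$, the infimum $\mathcal I(\mu)$ of $\cH$ on $\{\|\eta\|_{H^3}<M,\ \cP^1=\mu\}$ satisfies $\mathcal I(\mu)<\mu$. It is attained by a wave with $\|\eta\|_{H^3}^2\le C\mu$. Every minimizing sequence with $\sup\|\eta_n\|_{H^3}<M$ has a subsequence that converges to a minimizer in the energy norm, after translations.

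Fix $R<M$. Minimizers are lumps, with $G(\eta)\xi=-c\,\eta_{x_1}$ and hence $c\mu=2\int K\,dx$. The function $\mathcal I$ is an infimum over $\eta$ of affine functions of $\mu^2$. It is therefore concave in $\mu^2$, and differentiable outside a countable set. Let $\mu$ be a point of differentiability. The competitors $(\eta,r\xi)$, with $r$ near one, show that every minimizer has speed $c=\mathcal I'(\mu)$. Stretching $x_2$ by a factor $r>1$ close to one gives $\mathcal I(r\mu)\le r\mathcal I(\mu)$. So $c\le\mathcal I(\mu)/\mu<1$.

By elliptic regularity, the minimizer with $\|\eta\|^2_{H^3}\le C\mu$ satisfies $\|\nabla\xi\|^2_{H^{3/2}}\le C\mu$, so it lies in $\cA_R$ for small $\mu$. Let $\cD$ consist of the minimizers in $\cA_R$ for which $\int\eta^2\exp(-|x-y|^2)\,dx$ is largest at $y=0$. This set is compact. Finally, \eqref{S} follows from $\cH(U)\ge\mathcal I(\cP^1(U))$ and $\mathcal I'(\mu)=c$.
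\end{proof}

\appendix
\section*{Appendix}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

The first lemma describes weak limits of states in $\cA_R$.

\begin{lemma}\label{compact}
Let $U_n\in\cA_R$. Suppose that $|x_{i,n}-x_{j,n}|\to\infty$ for $i\ne j$, and that $U_n(\cdot+x_{j,n})\rightharpoonup U^j$.
\begin{enumerate}
\item[(i)] We have $U^j\in\cA_R$. After translation by $x_{j,n}$, $\eta_n$ converges in $C^1_{\rm loc}$, $m_n$ in $L^2_{\rm loc}$, and $e_n$ and $p_n$ in $L^1_{\rm loc}$, to the corresponding quantities for $U^j$.
\item[(ii)] $\cH(U_n)\to\sum\cH(U^j)$ if and only if $\|U_n-\sum U^j(\cdot-x_{j,n})\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_n$ and $\varphi^j$ be the potentials on the flat strip, as in Lemma \ref{vertical}. The functions $\eta_n$ are bounded in $H^3$, and $\nabla'\varphi_n$ is bounded in $H^1$. So their translates are compact in $C^1_{\rm loc}$ and $L^2_{\rm loc}$ respectively. Any limit of the potentials solves the elliptic problem for $U^j$ and has finite energy. It therefore equals $\varphi^j$, up to a constant. This proves (i).

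If the energies converge as in (ii), then by (i) the energy outside large discs about the centers is asymptotically small. Hence $\eta_n-\sum\eta^j(\cdot-x_{j,n})\to0$ in $H^1$, and $\nabla'(\varphi_n-\sum\varphi^j(\cdot-x_{j,n}))\to0$ in $L^2$. The trace inequality $\|\nabla f(\cdot,1)\|_{H^{-1/2}}\le C\|\nabla'f\|_2$ gives convergence in norm.

Conversely, assume convergence in norm. The potential energies then converge to their sum. In Dirichlet's principle for $\varphi_n$, use $\sum\varphi^j(\cdot-x_{j,n})$ plus the flat harmonic extension of the remainder. This gives $\limsup\cH(U_n)\le\sum\cH(U^j)$. The opposite inequality follows from (i).
\end{proof}

The second lemma is a form of Allard's strong constancy lemma \cite{Allard}. We include the standard proof; compare \cite{DR}.

\begin{lemma}\label{allard}
For every $\theta>0$ there are $\delta,C_\theta>0$ with the following property. Let $\nu\ge0$, $E$ and $f$ be bounded and supported in a disc of radius $r$ in $\R^2$, with $\nabla\nu=\dv E+f$. If $|Z|\le\delta r^2$, then
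\[
\int_Z\nu\le C\theta r\|f\|_1+C_\theta\|E\|_1 .
\]
\end{lemma}

\begin{proof}
By scaling we may take the unit disc $B_1$. Write $\nu=g+b$, with $g=\Delta^{-1}\dv f$ and $b=\Delta^{-1}\dv\dv E$. Then $\|g\|_{L^{3/2}(B_2)}\le C\|f\|_1$. By the Calder\'on--Zygmund theorem, $|\{|b|>\lambda\}|\le C\|E\|_1/\lambda$.

Let $\chi\in C_c^\infty(B_2)$ be nonnegative and equal to one on $B_1$. Then $|\int\chi b|\le C\|E\|_1$. Since $\nu\ge0$, the negative part of $b$ satisfies $b_-\le|g|$. Hence
\[
\int_Z\nu\le\int_{Z\cap B_1}|g|+\int\chi b+\int\chi b_-\le C\|f\|_1\Big(\delta^{1/3}+\Big(\frac{\|E\|_1}\lambda\Big)^{1/3}\Big)+C\|E\|_1+C\lambda .
\]
Take $\delta=\theta^3$ and $\lambda=\theta^{-3}\|E\|_1$.
\end{proof}

The last lemma is a weighted equipartition estimate for the linear wave equation. We use the notation of Section 2.

\begin{lemma}\label{linear}
Let $(\eta,v)$ be an $L^2$ solution of $\eta_t+\dv v=0$, $v_t+\nabla\eta=0$, with $v$ a gradient. Put $N_\lambda=\|P_\lambda(\eta,v)\|_2$. Then, for every weight,
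\[
\Big|\iint b\,(|v|^2-\eta^2)\Big|\le CT\sum_\lambda\varpi(T\lambda)N_\lambda^2 .
\]
\end{lemma}

\begin{proof}
Write $(\eta_\lambda,v_\lambda)=P_\lambda(\eta,v)$ and $\chi=(1+|x|/T)^{-1/2}$. We have $\|\chi\|_8=CT^{1/4}$. By the inequalities of H\"older and Bernstein,
\[
\|\chi\,(\eta_\mu,v_\mu)\|_2\le C\min(1,T\mu)^{1/4}N_\mu .
\]
We claim that, for $\mu\le\lambda$,
\[
\Big|\iint b\,(v_\lambda\cdot v_\mu-\eta_\lambda\eta_\mu)\Big|\le CT\,\varpi(T\lambda)\varpi(T\mu)N_\lambda N_\mu .
\]
If $T\lambda\le1$, this follows from $|b|\le C\chi^2$. If $T\lambda>1$, write $v_\lambda=\nabla\xi_\lambda$, with $\|\xi_\lambda\|_2\le N_\lambda/\lambda$. Then
\[
v_\lambda\cdot v_\mu-\eta_\lambda\eta_\mu=\partial_t(\xi_\lambda\eta_\mu)+\dv(\xi_\lambda v_\mu).
\]
Let $r=(T\lambda)^{-1/2}$, and let $b_1$ be the mollification of $b$ at scale $rT$. Then $|b-b_1|\le Cr^{\alpha/2}\chi$ and $|b_1|+rT|\partial_{t,x}b_1|\le C\chi$. Integrating by parts against $b_1$, we obtain the bound
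\[
CT\Big(r^{\alpha/2}+\frac1{rT\lambda}\Big)\min(1,T\mu)^{1/4}N_\lambda N_\mu,
\]
which proves the claim. Sum over $\lambda$ and $\mu$, and use the Cauchy--Schwarz inequality with $\sum_\lambda\varpi(T\lambda)\le C$.
\end{proof}

\end{document}
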